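\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathbf{ddim}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Diverse Nearest Neighbor Search at Additive Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-diverse nearest neighbor query asks for $k$ points of a colored dataset that have different colors and are approximately closest to the query. The fastest known data structures, due to Chen et al.\ [2026], multiply the cost of an ordinary $c$-approximate query by about $k^{1-1/c^2}$ in Euclidean spaces and by $k\log k$ in general metric spaces.

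We show that the multiplicative overhead can be removed. Let $\rho=1/(2c^2-1)$ be the exponent of optimal data-dependent hashing. In Euclidean spaces we obtain query time $O(dn^{\rho+\eps}+k)$ and space $O(dn+n^{1+\rho+\eps})$ for every fixed $\eps>0$. This holds for all $k$ once $c$ exceeds an absolute constant, and for all $c>1$ when $k\le n^{\kappa(c)}$, where $\kappa(c)>0$. The same is true in Hamming spaces with $\rho=1/(2c-1)$. For $c$ close to $1$ and large $k$, we prove that no scheme based on dataset-oblivious lists has additive cost, even with any fixed polynomial number of lists.

In metric spaces of bounded doubling dimension we remove the $\log k$ overhead from both time and space. For $c>3$ a query costs one ordinary search plus $O(k)$. Under the online matrix-vector conjecture, the threshold $3$ is sharp.
\end{abstract}

\section{Introduction}

Nearest neighbor search asks for a data structure that stores a set $P$ of $n$ points of a metric space and finds a stored point close to a given query. In high dimension the standard formulation is approximate.

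\begin{definition}[The $c$-ANN problem]
Preprocess $P$ so that, whenever a query $q$ has a point of $P$ within distance $r$, some point of $P$ within distance $cr$ is reported.
\end{definition}

In Euclidean spaces, the data-dependent hashing of Andoni and Razenshteyn \cite{AR15} solves this problem in time $n^{\rho+o(1)}$ and space $n^{1+\rho+o(1)}$ with $\rho=1/(2c^2-1)$. In general metric spaces, navigating nets \cite{KL04} give bounds in terms of the doubling dimension.

A search engine or a recommender returns many results, and these should come from different sites or sellers. Anand et al.\ \cite{AIK25} model this by giving every point a color.

\begin{definition}[The $k$-diverse $c$-ANN problem]
Preprocess a colored set $P$ so that, whenever $k$ colors occur within distance $r$ of a query $q$, the structure reports $k$ points of distinct colors within distance $cr$. A randomized structure must succeed with probability $0.99$ for each fixed $q$.
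\end{definition}

Diversity constraints were built into hash tables in \cite{AAIMV13} and into search graphs in \cite{AIK25}, the latter with overhead $k^2$. Chen et al.\ \cite{CNX26} run an ordinary $c$-ANN structure on each of $O(k\log k)$ random sets of colors. The time overhead is $O(k\log k)$ in general metrics and about $k^{1-1/c^2}$ in Euclidean spaces, and the space overhead is $O(\log k)$. They ask how far the time and space overheads in general metrics can be reduced.

Using \cite{AR15} in their buckets gives Euclidean query time $k^{1-\rho}n^{\rho+o(1)}$. A bound of the same form appears for reporting $k$ uncolored points in the work of Ahle, Aum\"uller and Pagh \cite{AAP17}, who name $n^\rho+k$ as the goal and approach it for certain hash families. The obstacle is that the same answers recur in many tables. Without colors, the repetitions disappear at the linear-space end of the time-space trade-off, where the query exponent is larger \cite{ACPS18}. We study the following question.
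\begin{center}
\emph{Can $k$ diverse neighbors be found for the cost of one neighbor plus the size of the output?}
\end{center}

\subsection{Our Results}

Our main theorem gives a positive answer with no loss in the approximation factor and an arbitrarily small loss in the exponent.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]\label{inf:main}
In Euclidean and Hamming spaces, $k$-diverse $c$-ANN can be solved in query time $n^{\rho+\eps}+O(k)$ and space $n^{1+\rho+\eps}$, where $\rho$ is the exponent of \cite{AR15}. This holds for every $k$ if $c\ge c_0$, and for every $c>1$ if $k\le n^{\kappa(c)}$.
\end{theorem}

The constant $c_0$ is large and we do not compute it. The theorem bounds query time and space only, and its preprocessing uses exhaustive search. A much simpler structure, built in polynomial time, already has query time $n^{1/c^2+o(1)}+O(k)$ for all $k$ and all $c\ge7$ (Theorem~\ref{thm:anchor}).

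One would like Theorem~\ref{inf:main} for all $c$ and $k$ together. That statement is false in a colored version of the list-of-points model of \cite{ALRW17}.

\begin{theorem}[Informal statement of Theorem~\ref{thm:lists}]
For every $A$ and every $c$ close enough to $1$, there are instances with $k\ge n^{1/c^2}$ on which any scheme with $n^A$ dataset-oblivious lists reads $k^{1+\Omega(1)}$ entries.
\end{theorem}

In general metrics we improve both overheads that \cite{CNX26} ask about, and we locate the approximation factor at which the cost becomes additive.

\begin{theorem}[Informal statement of Theorems~\ref{thm:metric} and~\ref{thm:omv}]\label{inf:metric}
For every fixed $c>1$ there is a structure with space $2^{O(\dd)}n$ and query time $2^{O(\dd)}(\log\Delta+k)$. For $c>3$ the query time is $2^{O(\dd)}\log\Delta+O(k)$. Under the online matrix-vector conjecture, the latter bound is impossible for $c<3$ with polynomial preprocessing.
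\end{theorem}

Table~\ref{tab} compares these bounds with earlier ones.

\begin{table}[!htb]
\centering\small
\begin{tabular}{|l|l|l|l|l|}\hline
\bf References&\bf Metric&\bf Range&\bf Query time&\bf Space\\\hline\hline
\cite{CNX26}&Euclidean&$c>1$&$k^{1-1/c^2}n^{1/c^2}$&$n^{1+1/c^2}$\\
\cite{CNX26} with \cite{AR15}&Euclidean&$c>1$&$k^{1-\rho}n^\rho$&$n^{1+\rho}$\\
Theorem~\ref{inf:main}&Euclidean&$c\ge c_0$ or $k\le n^{\kappa(c)}$&$n^\rho+k$&$n^{1+\rho}$\\\hline\hline
\cite{CNX26}&General&$c>1$&$2^{O(\dd)}k\log k\log\Delta$&$2^{O(\dd)}n\log k$\\
Theorem~\ref{inf:metric}&General&$c>1$&$2^{O(\dd)}(\log\Delta+k)$&$2^{O(\dd)}n$\\
Theorem~\ref{inf:metric}&General&$c>3$&$2^{O(\dd)}\log\Delta+O(k)$&$2^{O(\dd)}n$\\\hline
\end{tabular}
\caption{Bounds for fixed $c$. The Euclidean rows omit factors $d$ and $n^\eps$.}\label{tab}
\end{table}

\subsection{Technical Novelties}

\textbf{Anchors for large $k$.}
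A sample of $O(n/k)$ points meets the optimal solution, and each sampled point has room to store a whole answer. This loses an additive $2$ in the approximation factor. When $c$ and $k$ are large, we recover the loss by spending the space saved by sampling. Sampling at rate $1/k$ is classical \cite{CS89}. Summarizing a set by $n/k$ balls, with the radius as an extra coordinate, is due to Har-Peled and Kumar \cite{HK14}.

\textbf{Hashing by correlation.}
For small $k$ we build a tree of Gaussian filters \cite{BDGL16,ALRW17} and shrink enclosing balls as in \cite{AR15}. A data point is hashed according to the center of the queries that need it. Each level has exponent at most $\rho$, unless a sample of the current cell already contains the required colors. Reading that sample is affordable except in the last few levels. The only danger is therefore a late drop in the correlation between queries and their neighbors.

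\textbf{Excluding small late drops.}
A late drop moves the centers of the cells. If they move a little, then many pairs of data points were already correlated at an early level. A moment inequality shows that many of these pairs have equal colors, so sampling would have succeeded at that level.

\textbf{Exploiting large late drops.}
If the centers move a lot, we count the centers close to the query. When there are few, the query can search all their cells. When there are many, a $1/k$ fraction of the cells suffices, and each of those can store $k$ points. Either these points answer the query, or the cell lets the query predict its neighbor well enough to pay for the overhead in $k$.

\subsection{Notations}

We write $\dd\ge1$ for the doubling dimension of $P$ and $\Delta\ge2$ for its aspect ratio. Balls are closed, and $|\cdot|$ denotes the Euclidean norm of a vector. For any point $q$, let $R(q)$ be the smallest radius of a ball about $q$ that contains $k$ colors. The function $R$ is $1$-Lipschitz. Arithmetic takes unit time, as does a distance evaluation in a general metric, and points are reported by index. As usual for hashing, $r$ is known in advance in Theorems~\ref{thm:anchor} and~\ref{thm:main}. Theorem~\ref{thm:metric} handles all radii at once. Appendix~\ref{app:ann} states the $c$-ANN results that we use.

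\section{Randomized Algorithms for Diverse Nearest Neighbor Search}\label{sec:alg}

This section describes the two constructions. Their proofs are in Appendix~\ref{app:alg}.

\subsection{Anchor Sampling}

Algorithm~\ref{alg:anchor} precomputes an answer at each of a few sampled points. A query then only has to find one of these points.

\begin{algorithm}[!ht]
\caption{Diverse search by anchors}\label{alg:anchor}
\begin{algorithmic}[1]
\State Make each point of $P$ an \emph{anchor} independently with probability $\min\{1,6/k\}$
\State For each anchor $u$, store a list of $k$ points of distinct colors within distance $R(u)$ of $u$
\State Build a $(c-2)$-ANN structure on the anchors with $R(u)\le2r$
\State On a query, find an anchor with this structure and return its list
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:anchor}
Let $c>3$. In any metric space, a $k$-diverse $c$-ANN query reduces to one $(c-2)$-ANN query on $O(n/k)$ points, with $O(k)$ extra time and $O(n)$ extra space. In particular, for $c\ge7$ the Euclidean problem can be solved in time $O(d(n/k)^{1/c^2}n^{o(1)}+k)$ and space $O(dn+n^{1+1/c^2+o(1)})$.
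\end{theorem}

In a doubling metric an anchor can also store a fine partition of its neighborhood, which gives every approximation factor.

\begin{theorem}\label{thm:metric}
Let $0<\eps\le1/2$. In a general metric space, $k$-diverse $c$-ANN can be solved with
\begin{itemize}
\item query time $2^{O(\dd)}\log\Delta+\eps^{-O(\dd)}+O(k)$ and space $O(n)+2^{O(\dd)}n/k$, for $c=3+\eps$;
\item query time $2^{O(\dd)}\log\Delta+\eps^{-O(\dd)}k$ and space $\eps^{-O(\dd)}n$, for $c=1+\eps$.
\end{itemize}
\end{theorem}

\subsection{Hashing without Overhead}

After dimension reduction there are only polynomially many pairs $(q,p)$ of a query and a near neighbor. We build a structure that handles an $n^{-\eps}$ fraction of any given set of pairs, and then repeat on the pairs that remain.

The structure splits the pairs into cells over a constant number of levels. At each level the queries and their neighbors have some correlation $\alpha$ within cells. Shrinking the cells by a factor $F$ multiplies the number of cells a query visits by $F^{(1-\alpha)/(1+\alpha)}$. The exponent is $\rho$ exactly when $\alpha=1-1/c^2$. If $\alpha$ falls below this value early, we finish by sampling. If it falls late, we use the cell centers as described in the introduction. This covers $k\le n^{\kappa(c)}$. For large $c$, anchors cover all larger $k$.

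\begin{theorem}\label{thm:main}
There are an absolute constant $c_0$ and a function $\kappa(c)>0$, with $\kappa(c)=\Omega(1/(c\log c)^2)$ for $c\ge2$, such that the following holds. Fix $c>1$ and $\eps>0$, and let $\rho=1/(2c^2-1)$. If $c\ge c_0$ or $k\le n^{\kappa(c)}$, then $k$-diverse $c$-ANN in $(\mathbb R^d,\ell_2)$ can be solved with
\[
\text{query time } O(dn^{\rho+\eps}+k)\qquad\text{and space } O(dn+n^{1+\rho+\eps}).
\]
In $(\{0,1\}^d,\ell_1)$ the same bounds hold with $\rho=1/(2c-1)$, if $c\ge c_0^2$ or $k\le n^{\kappa(\sqrt c)}$.
\end{theorem}

\section{Lower Bounds for Diverse Nearest Neighbor Search}\label{sec:lb}

For small $c$, a query can force the data structure to compute a union of overlapping color sets. We give two lower bounds of this kind and prove them in Appendix~\ref{app:lb}.

The online matrix-vector (OMv) conjecture \cite{HKNS15} says that no bounded-error algorithm multiplies a $k\times k$ Boolean matrix by $k$ vectors, given one at a time, in total time $k^{3-\Omega(1)}$. As shown there, it implies the same statement when polynomial preprocessing is allowed.

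\begin{theorem}\label{thm:omv}
Assume the OMv conjecture, and let $c<3$ and $\beta>0$. No structure for $k$-diverse $c$-ANN in general metrics has polynomial preprocessing time and query time $2^{O(\dd)}\log\Delta+O(2^{(1-\beta)\dd}k)$.
\end{theorem}

The second bound is unconditional but concerns a restricted model. The model covers dataset-oblivious hash tables, even if each bucket keeps only one point of each color. It does not cover data-dependent structures such as that of Theorem~\ref{thm:main}.

\begin{definition}[List scheme]
A list scheme fixes two things for each of its lists, possibly at random, before seeing the dataset: the set of queries that read the list, and a rule that decides from the name and point set of a color whether that color enters the list. A query pays one unit per entry read. It succeeds if it reads $k$ distinct colors that each have a point within distance $cr$.
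\end{definition}

\begin{theorem}\label{thm:lists}
For every $A\ge1$ and every $c>1$ close enough to $1$, there is $\beta>0$ such that the following holds for infinitely many $n$ and some $k\ge n^{1/c^2}$. Any list scheme with at most $n^A$ lists that solves Euclidean $k$-diverse $c$-ANN in dimension $O(\log n)$ has expected cost at least $k^{1+\beta}$ on some input. Here points of different colors may coincide.
\end{theorem}

\section{Conclusion}

Diversity costs only the size of the output in doubling metrics when $c>3$. Up to $n^\eps$ factors, the same is true in Euclidean and Hamming spaces when $c$ is large or $k$ is at most a small power of $n$. Two questions remain. The first is the smallest $c_0$ for which Theorem~\ref{thm:main} holds for all $k$; Theorem~\ref{thm:lists} suggests that it is greater than $1$. The second is whether the structure can be built in time close to its size.

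\appendix

\section{Algorithms for Standard Nearest Neighbor Search}\label{app:ann}

\begin{theorem}[\cite{AR15,ALRW17}]\label{thm:alrw}
Fix $c>1$ and $\rho_q,\rho_u\ge0$ with $c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}\ge\sqrt{2c^2-1}$. Euclidean $c$-ANN can be solved, with any constant success probability below $1$, in query time $O(dn^{\rho_q+o(1)})$ and space $O(dn+n^{1+\rho_u+o(1)})$. In particular one may take $\rho_q=\rho_u=1/(2c^2-1)$.
\end{theorem}

\begin{theorem}[\cite{KL04}]\label{thm:kl}
For $0<\eps\le1/2$, a $(1+\eps)$-approximate nearest neighbor in a general metric can be found in time $2^{O(\dd)}\log\Delta+\eps^{-O(\dd)}$ with space $2^{O(\dd)}n$.
\end{theorem}

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:alg}

\subsection{Analysis of Anchor Sampling}

Fix $q$ and an optimal solution for it. With probability at least $0.995$, there are $O(n/k)$ anchors and the solution contains an anchor $u^*$. Then $\dist(q,u^*)\le R(q)$ and $R(u^*)\le2R(q)$.

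\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
If $R(q)\le r$, then $u^*$ is stored in the $(c-2)$-ANN structure. The returned anchor is within $(c-2)r$ of $q$, so its list is within $cr$. The Euclidean bound follows from Theorem~\ref{thm:alrw}, because $2(c-2)^2-1\ge c^2$ for $c\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
For a parameter $\theta\le1$, map each anchor $u$ to $(u,\theta R(u))$ and the query to $(q,0)$, and use the sum metric on the product with $\mathbb R$. Distances between anchors grow by a factor of at most $2$. So Theorem~\ref{thm:kl} finds an anchor $u$ that approximately minimizes $\dist(q,u)+\theta R(u)$. The minimum is at most $(1+2\theta)R(q)$. For the first claim, take $\theta=1$ and approximation $1+\eps/3$, and return the list of $u$.

For the second claim, take $\theta=\eps/10$ and approximation $1+\theta$. Each anchor $u$ partitions the points within $3R(u)/\theta$ of it into $\eps^{-O(\dd)}$ pieces of diameter at most $\theta^2R(u)$. For each piece it stores one point per color, stopping at $k$ colors. The anchor found by the query satisfies
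\[
\dist(q,u)+\theta R(u)\le(1+\theta)(1+2\theta)R(q)\le2R(q).
\]
If $R(u)\le\theta\dist(q,u)$, its list is within $(1+\theta)\dist(q,u)\le(1+\eps)R(q)$ of $q$. Otherwise $R(q)\le\dist(q,u)+R(u)\le2R(u)/\theta$, so the pieces of $u$ cover the optimal solution. The pieces that meet the solution store at least $k$ colors in total, and they have diameter at most $2\theta R(q)$. We scan all points stored at $u$, keep the closest of each color, and select the best $k$ in linear time.
\end{proof}

\subsection{Reduction to a Bounded Instance}

We turn to Theorem~\ref{thm:main} and scale so that $r=1$. A \emph{pair} is $e=(q,p)$ with $p\in P$ and $|q-p|\le1$. A structure \emph{serves} the pair if its output on $q$ contains, within distance $c$ of $q$, either a point with the color of $p$ or points of $k$ colors. If a collection of structures serves all pairs with query $q$, the union of their outputs contains an answer for $q$.

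The first lemma is the segment tree of \cite{CNX26}.

\begin{lemma}\label{lem:tree}
Any $n^{O(1)}$ pairs in dimension $O(\log n)$ that involve $m\le n$ data points can all be served with query time $km^\rho n^{o(1)}$ and space $m^{1+\rho}n^{o(1)}$.
\end{lemma}
\begin{proof}
Build a balanced binary tree on the colors, with a $c$-ANN structure at each node for the points below it. With $O(\log n)$ repetitions we can fix the randomness so that all answers for the given queries are correct. Search from the root. When a node returns a point within distance $c$, report it and visit both children. Stop once $k$ colors have been reported. Every successful node is an ancestor of a reported color, so there are $O(k\log n)$ calls. If the search does not stop early, it reaches every color within distance $1$.
\end{proof}

\begin{proposition}\label{prop}
For each $c>1$ there is $\kappa_1=\Omega(\rho/\ln^2(2/\rho))$, where the constant depends only on a lower bound for $c-1$, with the following property. Fix $D\ge1$ and $\eps>0$, and let $n$ be large. Suppose that $P$ has at most $n$ points and diameter at most $D$, that the dimension is $O(\log n)$, and that $k\le n^{\kappa_1}$. For any set of $n^{O(1)}$ pairs, some structure with query time $n^{\rho+\eps}$ and space $n^{1+\rho+\eps}$ serves an $n^{-\eps}$ fraction of them.
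\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop}]
Choose $c'\in[(1+c)/2,c)$ with $1/(2c'^2-1)\le\rho+\eps$. Apply the Johnson--Lindenstrauss lemma with target dimension $O(\log n)$, rescale, and round the query to a grid whose cells have small constant diameter. With probability $0.99$, query distances at most $r$ become at most $1$, and those above $cr$ become greater than $c'$. Only $n^{O(1)}$ grid points lie within distance $1$ of $P$. We rename $c'$ as $c$, and it remains to serve $n^{O(1)}$ pairs.

Suppose first that $k\le n^{\kappa_1/2}$, where we may assume $\kappa_1\le\rho$. Take any set of unserved pairs. Hash by $\lceil9\ln n\rceil$ independent functions $\lfloor(\ip gx+t)/D\rfloor$, with $g$ Gaussian and $t$ uniform in $[0,D]$ \cite{DIIM04}. One function separates a pair with probability at most $1/D$. It separates two points at distance above $D$ with probability at least $0.3$. So for a large constant $D$, some outcome keeps an $n^{-\eps}$ fraction of the pairs together and gives every bucket of data points diameter at most $D$.

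Use Proposition~\ref{prop} in buckets with at least $\sqrt n$ points and Lemma~\ref{lem:tree} in the others. This serves an $n^{-2\eps}$ fraction of the pairs. After $O(n^{2\eps}\log n)$ repetitions all pairs are served. Rescaling $\eps$ proves the theorem for $k\le n^\kappa$, with $\kappa=\Omega(\rho/\ln^2(2/\rho))$ independent of $\eps$.

Now let $k>n^\kappa$ and let $c$ be large. Use Theorem~\ref{thm:anchor}, together with Theorem~\ref{thm:alrw} for $\tilde c=c-2$, $\rho_q=\rho$ and $\rho_u=\rho+\kappa$. These exponents are admissible for $c\ge c_0$, because
\[
\frac{\tilde c^2\sqrt\rho+(\tilde c^2-1)\sqrt{\rho+\kappa}}{\sqrt{2\tilde c^2-1}}
\ge\bigl(1-O(1/c)\bigr)\bigl(1+\Omega(1/\ln^2c)\bigr)\ge1 .
\]
There are $O(n^{1-\kappa})$ anchors, and $(1-\kappa)(1+\rho+\kappa)\le1+\rho$, which gives the space bound. The Hamming case follows because Hamming distance is squared Euclidean distance.
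\end{proof}

The rest of this appendix proves Proposition~\ref{prop}.

\paragraph{Parameters.}
Let $\varrho(\alpha)=\frac{1-\alpha}{1+\alpha}$ and $\alpha_c=1-1/c^2$, so that $\varrho(\alpha_c)=\rho$. For a large constant $K$, set
\[
\tau=\frac1{2K},\qquad
\gamma_0=\frac{\rho}{K^2\ln(2/\rho)},\qquad
\gamma_1=\frac{\alpha_c^2\gamma_0}{4(1-\alpha_c^2)},\qquad
\sigma_0=\frac{\gamma_1^2}{K^2},\qquad
\kappa_1=\frac{\sigma_0\rho}{10}.
\]
Since $1-\alpha_c^2=(1+\alpha_c)^2\rho$, this $\kappa_1$ has the stated order. From now on the constants in $O,\Omega,\Theta$ depend only on a lower bound for $c-1$, and $K$ is chosen large in terms of them. Constants in $O_*$, and in the phrase ``constant fraction'', may depend on everything except $n$ and $k$. We may assume $\eps\le\sigma_0$.

With all of these and $D$ fixed, we choose a small $\delta$ and put $\eta=\delta^2$. We take $h=1/\eta$ to be a multiple of $4$, and then let $n$ be large. We write $o(1)$ for a quantity that can be made arbitrarily small by these last choices. The symbols $\approx$ and $\lesssim$ allow an additive error $o(1)$.

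\subsection{Stable Cells}

We maintain a set of \emph{surviving} pairs, partitioned into \emph{cells}. A \emph{fiber} consists of the pairs in one cell that have the same data point. A \emph{random couple} $(e,e')$ of a partition has $e$ uniform and $e'$ uniform in the part containing $e$. Primed vectors belong to $e'$.

Given a vector-valued function of the pairs and a partition, take the smallest enclosing ball of the values in each part. We call its center the \emph{center} of the part, and the largest of the radii the \emph{radius}. We track three radii:
\[
a\ \text{ for $p$ on cells},\qquad b\ \text{ for $q$ on cells},\qquad w\ \text{ for $q$ on fibers}.
\]
To \emph{stabilize}, we repeatedly pass to a subset that holds at least an $n^{-4\eta}$ fraction of the pairs and lowers some tracked squared radius by at least $\delta$, until no such subset exists. Radii never increase when pairs are discarded or cells are split. So there are at most a constant times $1/\delta$ such steps over all levels, with the constant independent of $\delta$. Together they cost a factor $n^{o(1)}$ in the number of pairs.

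\begin{lemma}\label{lem:typ}
After stabilizing, let $v$ be a tracked function with radius $r_v$ and centers $o$. Let $u$ be a bounded vector function that is constant on each part. All but a $3n^{-4\eta}$ fraction of the pairs satisfy $|v-o|\approx r_v$ and $\ip{v-o}u\approx0$.

Moreover, in any subset holding an $n^{-\eta}$ fraction of the pairs, a random couple satisfies $\ip{v-o}{v'-o}\approx0$ with probability $1-o(1)$. Hence the part means $\bar v$ in that subset satisfy $\E|\bar v-o|^2\approx0$ and $\E|v-\bar v|^2\approx r_v^2$.
\end{lemma}
\begin{proof}
Scale so that $|u|\le1$. A pair with $\ip{v-o}u\ge\sqrt\delta$ has $|v-o-\sqrt\delta u|^2\le r_v^2-\delta$. By stability such pairs form less than an $n^{-4\eta}$ fraction. The same holds for $-u$, and for the pairs with $|v-o|^2\le r_v^2-\delta$. For the second statement, choose $e'$ in every part first and take $u=v'-o$.
\end{proof}

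For a pair, let $o_p$ and $o_q$ be the centers of $p$ and $q$ on its cell, and let $o_{\rm fib}$ be the center of $q$ on its fiber. Define
\[
x=p-o_p,\quad y=q-o_q,\quad z=o_{\rm fib}-o_q,\quad f=o_q-o_p,\quad \alpha=\sqrt{1-w^2/b^2},
\]
with $\alpha=0$ if $b=0$. The vectors $x$ and $z$ are constant on fibers, and $f$ is constant on cells. As part of stabilizing, we discard the few pairs for which Lemma~\ref{lem:typ} fails for one of the three norms or for one of $\ip{y-z}z$, $\ip{y-z}x$, $\ip xf$, $\ip yf$. Every remaining pair satisfies
\begin{gather}
|x|\approx a,\quad |y|\approx b,\quad |y-z|\approx w,\quad |z|^2\approx\ip yz\approx\alpha^2b^2,\quad \ip xy\approx\ip xz\lesssim\alpha ab,\label{eq:typ}\\
|p-q|^2\approx a^2+b^2+|f|^2-2\ip xy.\label{eq:dist}
\end{gather}
Thus $\alpha$ is approximately the cosine between $y$, which the query can compute in any cell, and $z$, which depends only on the cell and the data point.

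\subsection{What Follows When Sampling Fails}

\begin{lemma}\label{lem:sample}
For any partition into cells and any $\nu\in(0,1)$, one of the following holds.
\begin{enumerate}
\item Storing $\lceil2k/\nu^2\rceil$ suitable points of each cell, and reporting them when the cell is visited, serves a quarter of the pairs.
\item A quarter of the pairs can be kept and divided into \emph{groups}, at most $k/\nu+1$ per cell and each a union of fibers, so that for every kept $e$, at most a $16\nu$ fraction of the $e'$ in its group have $|q-p'|\le c$.
\end{enumerate}
In the second case, if $\nu=o(1)$, the group means $\bar p,\bar q$ satisfy
\begin{equation}\label{eq:cov}
2\,\E\ip{p-\bar p}{q-\bar q}\gtrsim c^2-1.
\end{equation}
\end{lemma}
\begin{proof}
A color is \emph{heavy} in a cell if it occurs in at least a $\nu/k$ fraction of the pairs there. Each heavy color forms a group, and the remaining \emph{light} pairs form one more group. The \emph{reference size} of a heavy group is its own size, and that of the light group is the size of the cell. Call $e$ \emph{easy} if the number of $e'$ in its group with $|q-p'|\le c$ is at least $2\nu$ times the reference size.

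Sample $\lceil2k/\nu^2\rceil$ pairs from each cell and store their points. Each draw serves an easy heavy pair with probability at least $2\nu^2/k$. For an easy light pair, as long as fewer than $k$ colors have been found within distance $c$, each draw finds a new one with probability at least $2\nu-k\cdot\nu/k=\nu$. So every easy pair is served with probability at least $1/2$. If half of the pairs are easy, the first case holds.

Otherwise, remove the easy pairs, and then remove every group that is smaller than an eighth of its reference size. The reference sizes sum to at most twice the number of pairs, so a quarter of the pairs remain. This is the second case. Finally, the left side of \eqref{eq:cov} equals $\E|q-p'|^2-\E|q-p|^2$ for a random couple of the groups, which is at least $(1-16\nu)c^2-1$.
\end{proof}

In the next two lemmas, the cells have been stabilized and the second case of Lemma~\ref{lem:sample} holds with $\nu=n^{-\rho\tau/4}$.

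\begin{lemma}\label{lem:geom}
We have $2\alpha ab\gtrsim c^2-1$ and $\varrho(\alpha)\lesssim\rho$. If also $\varrho(\alpha)\ge(1-\sigma)\rho$ with $\eps\le\sigma\le\sigma_0$, then every pair satisfies
\begin{gather*}
|f|^2=O(\sigma),\qquad \alpha ab-\ip xy\le O(\sigma),\qquad 2ab=(1\pm O(\sigma))c^2,\qquad a^2,b^2=(1\pm O(\sqrt\sigma))c^2/2,\\
2\ip xy\le(1+O(\sigma))(c^2-1),\qquad \frac{\ip xy}{ab}\ge1-\frac{1+O(\sigma)}{c^2}.
\end{gather*}
\end{lemma}
\begin{proof}
The vector $p-\bar p$ is constant on fibers and has mean zero on groups. By Lemma~\ref{lem:typ},
\[
\E\ip{p-\bar p}{q-\bar q}=\E\ip{p-\bar p}y\approx\E\ip{p-\bar p}z\lesssim\alpha ab .
\]
With \eqref{eq:cov} this is the first claim. Next, \eqref{eq:dist} gives
\begin{equation}\label{eq:budget}
(a-b)^2+|f|^2+2(\alpha ab-\ip xy)+2(1-\alpha)ab\lesssim1,
\end{equation}
and each term is $\gtrsim0$. Hence $(1-\alpha)/\alpha\lesssim1/(c^2-1)$, which is equivalent to $\varrho(\alpha)\lesssim\rho$.

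The extra hypothesis gives $(1-\alpha)/\alpha\ge(1-O(\sigma))/(c^2-1)$. So the last term of \eqref{eq:budget} is at least $1-O(\sigma)$, the other three are at most $O(\sigma)$, and $2\alpha ab=(1\pm O(\sigma))(c^2-1)$. This gives all the remaining claims except the last, which follows from $2ab-2\ip xy\lesssim1$.
\end{proof}

When the exponent is close to $\rho$, few data points in a cell are correlated with one another, whatever their colors.

\begin{lemma}\label{lem:tail}
There is $C_1=O(1)$ such that, after discarding at most half of the kept pairs, the following holds for every $\sigma$ as in Lemma~\ref{lem:geom} and every $t\in[C_1\sigma,1]$. In each cell, two independent uniform pairs satisfy
\[
\Pr\bigl[\ip x{x'}\ge ta^2\bigr]=O\bigl(\nu^{1/\ln(C_1/t)}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be the mean of $q-o_p$ over the kept pairs of a fiber. By Lemma~\ref{lem:typ}, $\zeta\approx z+f$ outside fibers that hold an $o(1)$ fraction of the pairs. Discard those fibers, and every group that thereby loses half its pairs. The values of $\zeta$ do not change, and the bound $16\nu$ becomes $32\nu$. Put $\lambda=\alpha b/a=\Theta(1)$. Since $|z-\lambda x|^2\approx2\lambda(\alpha ab-\ip xy)$, Lemma~\ref{lem:geom} gives
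\[
\zeta=\lambda x+u,\qquad |u|^2=O(\sigma).
\]

Fix a group, and let $\|\cdot\|_s$ be the $L^s$ norm over two independent pairs in it, with $s$ even. If $|q-p'|>c$, then
\[
2\ip{q-o_p}{x'}<|q-o_p|^2+|x'|^2-c^2\approx|q-p|^2+2\ip xy-c^2\le O(\sigma)a^2 .
\]
In all cases this inner product is $O(a^2)$. Averaging over the fiber of $e$ and using Jensen's inequality, we get $\|\ip\zeta{x'}_+\|_s=O(\sigma+\nu^{1/s})a^2$.

Let $X=\ip x{x'}/a^2\in[-1,1]$ and $\mu=\|X\|_s$. By Cauchy--Schwarz,
\[
\E\ip u{x'}^s=\ip{\E u^{\otimes s}}{\E x^{\otimes s}}\le\max|u|^s\,(a^2\mu)^{s/2}.
\]
Therefore $\|X_+\|_s=O(\sigma+\nu^{1/s}+\sqrt{\sigma\mu})$. For the negative part, note that $\E X^{s+1}=|\E(x/a)^{\otimes(s+1)}|^2\ge0$. So $\E X_-^{s+1}\le\E X_+^{s+1}\le\E X_+^s$, and
\[
\|X_-\|_s\le\|X_-\|_{s+1}\le\|X_+\|_s^{s/(s+1)}\le\|X_+\|_s+1/s .
\]
Solving for $\mu$ gives $\mu=O(\sigma+\nu^{1/s}+1/s)$.

The moment $\E X^s=|\E(x/a)^{\otimes s}|^2$ is convex in the distribution of $x$. So the same bound holds for a whole cell, which is a mixture of groups. Let $s$ be the largest even integer below $\ln(1/\nu)/\ln(C_1/t)$. For large $C_1$ the bound on $\mu$ is at most $t/3$, and Markov's inequality gives $\Pr[X\ge t]\le3^{-s}$.
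\end{proof}

\subsection{Splitting the Cells}

We keep three bounds. There are at most $S$ cells, and each contains at most $m$ distinct data points. A query \emph{lists} at most $M$ cells, and these include the cell of every surviving pair with that query.

\begin{lemma}\label{lem:split}
Suppose that we hold a constant fraction of a stabilized set, and that $\alpha$ and $b$ are bounded below independently of $\delta$. We can keep a $1/O_*(\log n)$ fraction of the pairs and split each cell into at most $B=n^{\eta(1+\varrho(\alpha)+o(1))}$ cells, so that $M$ is multiplied by $n^{\eta(\varrho(\alpha)+o(1))}$ and $m$ by $n^{-\eta(1-o(1))}$. This takes space $n^{o(1)}$ per cell and time $n^{o(1)}$ per listed cell.

Let $\phi$ be the unit vector along $y/|y|+z/|z|$. Given $O_*(1)$ nonnegative functions $\Phi(e,e')$, we can also ensure for each of them that
\begin{equation}\label{eq:weights}
\sum_{e,e'\text{ in one new cell}}\Phi(e,e')\,B^{1-2\ip\phi{\phi'}}\le\exp\bigl(O_*(\sqrt{\ln n})\bigr)\sum_{e,e'\text{ in one old cell}}\Phi(e,e').
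\end{equation}
\end{lemma}
\begin{proof}
First keep only the fibers whose size lies in one dyadic range, chosen to hold the most pairs. Write $\hat y,\hat z$ for the normalized vectors, and let $\alpha'=\alpha-o(1)>0$ be a lower bound on $\ip{\hat y}{\hat z}$. For each pair, $\hat y$ and $\hat z$ are $\phi\cos\theta\pm\psi\sin\theta$, where $\psi$ is a unit vector orthogonal to $\phi$ and $\cos\theta\ge\sqrt{(1+\alpha')/2}\ge\sin\theta\ge0$. Let
\[
T=\sqrt{2\eta\ln n},\qquad T'=T\sqrt{2/(1+\alpha')}+1 .
\]
A Gaussian vector $g$ \emph{accepts} the pair if $\ip g\phi\in[T',T'+1]$ and $|\ip g\psi|\le1$. Acceptance implies $\ip g{\hat y}\ge T$ and $\ip g{\hat z}\ge T$. It has the same probability $\pi=\exp(-T'^2/2-O(T'))$ for every pair. Draw $B=\lceil1/\pi\rceil$ vectors, one for each child of a cell, and send each pair to the first vector that accepts it. A pair is sent somewhere with probability above $0.6$.

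A query lists the children with $\ip g{\hat y}\ge T$, up to $30Bn^{-\eta}$ of them per cell. Condition on the child to which $e$ is sent. The expected number of children that pass this test is at most $1+2Bn^{-\eta}\le3Bn^{-\eta}$. So the child of $e$ is listed with probability at least $0.9$.

Next we bound the number of points in that child. Apply Lemma~\ref{lem:typ} to $y'$ and to $y'-z'$, with $u=\phi(e)$ for a random $e$ in each cell. For a random couple, $\ip{\hat z'}\phi\approx0$ except with probability $O(n^{-3\eta})$. Fibers have equal sizes up to a factor $2$. So for all but an $o(1)$ fraction of the pairs $e$, at most $mn^{-\eta}$ data points of the cell are exceptions. For any other point, conditioned on $g$ accepting $e$, the value $\ip g{\hat z'}$ is at most $o(1)T+1$ plus a centered Gaussian of variance at most $1$. It reaches $T$ with probability at most $n^{-\eta(1-o(1))}$. Thus with probability at least $0.9$ the child of $e$ has at most $mn^{-\eta(1-o(1))}$ points. Discard the pairs for which any of these events fails. With constant probability a constant fraction remain.

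Finally, put $\omega=\ip\phi{\phi'}$. Two pairs go to the same child with probability at most
\[
B\Pr\bigl[\ip g{\phi+\phi'}\ge2T'\bigr]\le B\exp\Bigl(-\frac{T'^2}{1+\omega}\Bigr)\le B\exp\bigl(-T'^2(1-\omega)\bigr)\le B^{2\omega-1}\exp(O(T')).
\]
By Markov's inequality, some outcome keeps a constant fraction of the pairs and satisfies \eqref{eq:weights} for every $\Phi$.
\end{proof}

\subsection{Data Structure Construction}\label{app:build}

Start with a single cell. At levels $\ell=0,1,\dots,h-1$, do the following. Subscripts indicate the level.
\begin{enumerate}
\item Stabilize.
\item If $\ell\le(1-\tau)h$, apply Lemma~\ref{lem:sample} with $\nu=n^{-\rho\tau/4}$. In its first case, store the samples and finish. In its second case, pass to the subset $E_\ell$ given by Lemma~\ref{lem:tail}.
\item Split by Lemma~\ref{lem:split}.
\end{enumerate}
Two further rules below may end the process earlier. An $n^{-o(1)}$ fraction of the pairs survives throughout, so it is enough to serve a constant fraction of the survivors.

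We now specify the functions $\Phi$. For each $\ell<h/2$ and each multiple $t$ of $\delta$ in $(0,1]$, we introduce at level $\ell$ the function
\[
\Phi_{\ell,t}(e,e')=\mathbf 1\bigl[\ip{x_\ell}{x'_\ell}\ge ta_\ell^2\bigr]/|W|,
\]
where $W$ is the common cell of $e$ and $e'$ in $E_\ell$. After each split we multiply it by $B^{1-2\ip\phi{\phi'}}$ and pass the product to the next split.

By Lemma~\ref{lem:split},
\[
M_\ell=n^{\eta\sum_{\ell'<\ell}\varrho(\alpha_{\ell'})+o(1)},\qquad m_\ell=n^{1-\ell\eta+o(1)},\qquad S_\ell m_\ell\le n^{1+o(1)}M_\ell .
\]
Call $Mm^\rho$ the \emph{load}. Applying Lemma~\ref{lem:tree} in every cell takes time $kn^{o(1)}$ times the load, and space $n^{1+o(1)}$ times the load.

Lemma~\ref{lem:geom} gives $\varrho(\alpha_\ell)\lesssim\rho$ whenever we split at a level $\ell\le(1-\tau)h$. It also gives the lower bounds on $\alpha_\ell$ and $b_\ell$ needed for the split. If we finish in step 2, the time is at most $k\,n^{\rho(1-\tau)+\rho\tau/2+o(1)}\le n^\rho$, and the space is at most $S_\ell m_\ell n^{o(1)}\le n^{1+\rho}$. Assume from now on that this does not happen.

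\paragraph{The reference level.}
Let $i<h/2$ maximize $\varrho(\alpha_i)$, and put
\[
\sigma=\max\{\eps,\ 1-\varrho(\alpha_i)/\rho\}.
\]
If $\sigma>\sigma_0$, the load at level $h/2$ is at most $n^{\rho-\sigma_0\rho/2+o(1)}$, and we finish there by Lemma~\ref{lem:tree}. So assume $\sigma\le\sigma_0$. Then Lemmas~\ref{lem:geom} and~\ref{lem:tail} apply at level $i$ with this $\sigma$. Also $\varrho(\alpha_\ell)\lesssim(1-\sigma+\eps)\rho$ for all $\ell<h/2$.

\paragraph{The stopping level.}
We stop, right after stabilizing, at the first level $j>(1-\tau)h$ where
\[
b_j^2\le b_i^2/2\qquad\text{or}\qquad\varrho(\alpha_j)>(1+K\sigma)\rho .
\]
Before then, $b_\ell=\Omega(b_i)$ and $\alpha_\ell=\Omega(1)$, since $K\sigma\le1/K$. So all splits are allowed. The first half of the levels lowers the exponent of the load by $(\sigma-\eps)\rho/2$, and the late levels raise it by at most $\tau K\sigma\rho=\sigma\rho/2$. Hence the load never exceeds $n^{\rho+\eps/2+o(1)}$. If we never stop, the final cells have $n^{o(1)}$ points, and reporting all points of the listed cells proves the proposition.

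Otherwise, let $E_j$ be the surviving set, and put $\gamma=\min\{1/2,\ 1-b_j^2/b_i^2\}$. We claim that
\begin{equation}\label{eq:gamma}
\gamma=\Omega(K\sigma).
\end{equation}
This is clear if $\gamma=1/2$. If not, then $\varrho(\alpha_j)>(1+K\sigma)\rho$. The identity $1-\alpha^2=4\varrho(\alpha)/(1+\varrho(\alpha))^2$ gives $1-\alpha_j^2\ge(1+\Omega(K\sigma))(1-\alpha_c^2)$. On the other hand,
\[
1-\alpha_j^2=\frac{w_j^2}{b_j^2}\le\frac{w_i^2}{(1-\gamma)b_i^2}\lesssim\frac{1-\alpha_c^2}{1-\gamma},
\]
and \eqref{eq:gamma} follows.

\subsection{The Drop Cannot Be Small}

\begin{lemma}\label{lem:gap}
We have $\gamma\ge\gamma_0$.
\end{lemma}
\begin{proof}
Suppose $\gamma<\gamma_0$. Then $b_j^2=(1-\gamma)b_i^2$ and $\varrho(\alpha_j)>(1+K\sigma)\rho$. In particular $\alpha_j\le\alpha_i$ and $1-\alpha_j\ge(1+K\sigma/2)/c^2$. In this proof, couples and expectations refer to the cells of $E_j$.

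\emph{The data points become correlated.} Let $u_p$ and $u_q$ be the displacements of the centers $o_p$ and $o_q$ from level $i$ to level $j$. Write $a_j^2=(1-\gamma')a_i^2$. By Lemma~\ref{lem:typ}, for most pairs both $x_j$ and $y_j$ have inner product $o(1)$ with both displacements. For these pairs,
\[
|u_p|^2\approx\gamma'a_i^2,\qquad|u_q|^2\approx\gamma b_i^2,\qquad\ip{x_i}{y_i}\approx\ip{x_j}{y_j}+\ip{u_p}{u_q}.
\]
Lemma~\ref{lem:geom} gives $\ip{x_i}{y_i}\ge\beta a_ib_i$ with $\beta=1-(1+O(\sigma))/c^2=\Omega(1)$. For large $K$ we have $\beta\ge\alpha_j$. Since $\ip{x_j}{y_j}\lesssim\alpha_ja_jb_j$, it follows that $\beta\lesssim\beta\sqrt{1-\gamma}+\sqrt{\gamma\gamma'}$. Hence $\gamma'=\Omega(\gamma)$.

Choose a multiple $t$ of $\delta$ in $[\gamma'/3,\gamma'/2]$. By \eqref{eq:gamma}, $t\ge C_1\sigma$. By Lemma~\ref{lem:typ}, a random couple has $\ip{x_i}{x_i'}\approx|u_p|^2$ with probability $1-o(1)$, and so
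\begin{equation}\label{eq:corr}
\ip{x_i}{x_i'}\ge ta_i^2\quad\text{with probability }1-o(1).
\end{equation}

\emph{The hashed directions overlap little.} Let $i\le\ell<j$. Up to an error $o(1)$, the vector $\phi_\ell$ is a fixed linear combination of $y_\ell$ and $y_\ell-z_\ell$ with coefficients $O(1/b_i)$. The first differs from $q$ by a constant on each level-$j$ cell, and the second by a constant on each level-$j$ fiber. So Lemma~\ref{lem:typ} gives
\begin{align*}
\E\bigl|\E[y_\ell\mid\text{cell}]\bigr|^2&\lesssim b_\ell^2-b_j^2\le\gamma b_i^2,\\
\E\bigl|\E[y_\ell-z_\ell\mid\text{cell}]\bigr|^2\le\E\bigl|\E[y_\ell-z_\ell\mid\text{fiber}]\bigr|^2&\lesssim w_i^2-w_j^2\le\gamma b_i^2 .
\end{align*}
The last step uses $\alpha_j\le\alpha_i$, which says that $w_j^2\ge(1-\gamma)w_i^2$. Therefore $\E\ip{\phi_\ell}{\phi'_\ell}=\E|\E[\phi_\ell\mid\text{cell}]|^2=O(\gamma)$. Define
\[
\omega=\sum_{\ell=i}^{j-1}\ip{\phi_\ell}{\phi'_\ell}\log_nB_\ell .
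\]
Then $|\omega|\le3$ and $\E\omega\le C_2\gamma$ for some $C_2=\Theta(1)$. Markov's inequality for $\omega+3$ gives $\Pr[\omega\le2C_2\gamma]=\Omega(\gamma)$. Call a couple \emph{good} if it satisfies both this bound and the inequality in \eqref{eq:corr}. A random couple is good with probability $\Omega(\eps)$.

\emph{Counting good couples.} Let $F=\prod_{i\le\ell<j}B_\ell$, and let $\theta_V$ be the fraction of good couples in a level-$j$ cell $V$. Each level-$i$ cell $W$ contains at most $F$ cells $V$. Two applications of Cauchy--Schwarz give
\[
\sum_W\frac1{|W|}\sum_{V\subseteq W}\theta_V|V|^2\ge\frac{\bigl(\sum_V\theta_V|V|\bigr)^2}{F|E_i|}\ge\frac{n^{-o(1)}|E_i|}F .
\]
At level $j$, the function descended from $\Phi_{i,t}$ has value $Fn^{-2\omega}/|W|$ on a good couple. Its sum is therefore at least $n^{-4C_2\gamma-o(1)}|E_i|$. By \eqref{eq:weights} and Lemma~\ref{lem:tail}, the sum is at most $n^{o(1)}\nu^{1/\ln(C_1/t)}|E_i|$. Comparing exponents and using $t=\Omega(\gamma)$, we find
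\[
\rho\tau=O\bigl(\gamma\ln(2/\gamma)\bigr)=O\bigl(\gamma_0\ln(2/\gamma_0)\bigr)=O(\rho\ln K/K^2).
\]
For large $K$ this contradicts $\tau=1/(2K)$.
\end{proof}

\subsection{Using a Large Drop}

We now finish the proof of Proposition~\ref{prop}. A query first lists its level-$j$ cells, in time $n^{\rho+\eps/2+o(1)}$. Call a listed cell \emph{close} if its center $o_q$ is within $b_j$ of the query. The cell of a surviving pair is close to its query. For each pair, consider the close cells that descend from its level-$i$ cell.

\paragraph{Few close cells.}
Suppose that half of the pairs have at most $k$ such cells. Store the structure of Lemma~\ref{lem:tree} in every level-$j$ cell. By the bound on the load, the space is at most $n^{1+\rho+\eps/2+o(1)}$. Below each listed level-$i$ cell, the query searches the first $k$ close cells. This serves those pairs in extra time
\[
M_ik^2m_j^\rho n^{o(1)}\le n^{\rho/2+2\kappa_1+\rho\tau+o(1)}\le n^\rho .
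\]

\paragraph{Many close cells.}
Otherwise, mark each level-$j$ cell with probability $1/k$. For some outcome, $O(S_j/k)$ cells are marked, and a constant fraction of the pairs have a marked close cell below their level-$i$ cell. Reassign each of these pairs to the first such cell, and discard the others. A query lists at most $M_i$ of the resulting cells, one for each listed level-$i$ cell. In each resulting cell the data points lie in a ball of radius $a_i$, and the queries lie in a ball of radius $b_j\le\sqrt{1-\gamma}\,b_i$.

Apply Lemma~\ref{lem:sample} to these cells with $\nu=\delta$. In its first case we are done, with extra space $S_jn^{o(1)}$ and extra time $M_ikn^{o(1)}$. In its second case, store the means $\bar p,\bar q$ of all groups, which also takes space $S_jn^{o(1)}$. For each pair define
\[
v=\bar p+\lambda(q-\bar q),\qquad\lambda=\frac{c^2-1}{2(1-\gamma)b_i^2}.
\]
A query does not know the group of its neighbor. By trying every group, it computes $O_*(k)$ candidates for $v$ for each listed level-$i$ cell. By \eqref{eq:cov},
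\[
\E|p-v|^2\lesssim a_i^2-\lambda(c^2-1)+\lambda^2(1-\gamma)b_i^2
=a_i^2\Bigl(1-\frac{(c^2-1)^2}{(2a_ib_i)^2(1-\gamma)}\Bigr)
\le a_i^2\bigl(1-\alpha_c^2(1+\gamma/2)\bigr).
\]
The last step uses $2a_ib_i=(1\pm O(\sigma))c^2$ and \eqref{eq:gamma}. By Lemma~\ref{lem:gap} and Markov's inequality, a constant fraction of the pairs satisfy
\begin{equation}\label{eq:pred}
|p-v|^2\le a_i^2\bigl(1-\alpha_c^2-\alpha_c^2\gamma_0/4\bigr)=(1-\gamma_1)(1-\alpha_c^2)a_i^2 .
\end{equation}

\paragraph{A second pass with the better prediction.}
Keep only the pairs that satisfy \eqref{eq:pred}, and return to their level-$i$ cells. The query lists each such cell once for each of its candidate vectors, which multiplies $M_i$ by $O_*(k)$. Each listed copy passes its candidate down to its listed children. Besides $a,b,w$, we now track the radii $b^v$ and $w^v$ of $v$ on cells and fibers, and define $\alpha^v$ from them as before. Equations \eqref{eq:typ} and \eqref{eq:dist} and Lemma~\ref{lem:split} hold for $v$ in place of $q$. Their proofs use only that the vector is bounded and is available to the query in the cell of the pair.

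Run steps 1--3 of Appendix~\ref{app:build} again, from level $i$ to level $3h/4$. If sampling succeeds, we finish in time $k^2n^{3\rho/4+\rho\tau/2+o(1)}\le n^\rho$, within the same space as before. Otherwise we choose how to split at each level as follows.

If $\varrho(\alpha)<(1-\sigma_0)\rho$, split using $q$. If not, Lemma~\ref{lem:geom} shows that $a^2$ and $a_i^2$ are both $(1\pm O(\gamma_1/K))c^2/2$. Then \eqref{eq:typ}, \eqref{eq:dist} and \eqref{eq:pred} give
\[
(1-\gamma_1/2)(1-\alpha_c^2)a^2\ge|p-v|^2\gtrsim a^2+(b^v)^2-2\alpha^vab^v\ge\max\bigl\{(1-(\alpha^v)^2)a^2,\ (a-b^v)^2\bigr\}.
\]
So $b^v$ is bounded below and $\alpha^v\ge\alpha_c$. Moreover,
\[
\varrho(\alpha^v)=\frac{1-(\alpha^v)^2}{(1+\alpha^v)^2}\lesssim(1-\gamma_1/2)\rho ,
\]
and we split using $v$.

Every split in this pass has exponent at most $(1-\sigma_0)\rho$, and there are at least $h/4$ of them. The final load is thus at most $k\,n^{\rho-\sigma_0\rho/4+o(1)}$. Since $k^2\le n^{\sigma_0\rho/5}$, Lemma~\ref{lem:tree} serves all surviving pairs in extra time $n^\rho$ and extra space $n^{1+\rho}$. Taking $\delta$ small enough proves Proposition~\ref{prop}.\qed

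\section{Missing Proofs in Section~\ref{sec:lb}}\label{app:lb}

\subsection{General Metrics}

\begin{proof}[Proof of Theorem~\ref{thm:omv}]
Split the columns of a $k\times k$ Boolean matrix into blocks of $s=\lceil k^\theta\rceil$ columns, for a small constant $\theta>0$. We build one dataset per block. The rows are colors. Each column is a \emph{site} that holds one point for each row where the column has a $1$. For $0\le i\le\log_2k$, add a padding site with $2^i$ fresh colors. Spread the points of each site evenly on a segment of length $1$, and put points of different sites at distance $2$. Then $\dd\le\log_2s+O(1)$ and $\Delta=O(k)$.

For any set of sites, there is a valid query at distance $1$ from the points of those sites and at distance $3$ from all others. Given a vector, choose the sites of its nonzero coordinates, together with padding sites that hold $t$ colors in total. Since $c<3$, the structure returns $k$ colors at distance $1$ exactly when that many exist. Binary search finds the least $t\in[0,k]$ for which it does. For this $t$, the output contains every color at distance $1$, which gives the product of the block and the vector. Errors are made negligible by $O(\log k)$ independent copies.

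The time per vector is $(k/s)(s^{O(1)}+ks^{1-\beta})\log^{O(1)}k$, where we may assume $\beta<1$. This is $k^{2-\Omega(1)}$ for small $\theta$, which contradicts the conjecture.
\end{proof}

\subsection{List Schemes}

The instance is a product of set intersection problems under a product distribution, as in \cite{BFS86}. The first lemma uses the decomposition into dense pieces of \cite{GLMWZ16}. The \emph{deficiency} of a distribution is its relative entropy to the uniform distribution, in nats.

\begin{lemma}\label{lem:row}
There is $\delta_0>0$ such that, for large $t$, two independent strings in $[2t]^t$, each of deficiency at most $\delta_0t$, agree in exactly one position with probability at most $0.7$.
\end{lemma}
\begin{proof}
Fix a small $\eps>0$ and let $\pi=(1+\eps)/(2t)$. From each distribution, remove the strings whose density relative to uniform exceeds $\exp(\sqrt{\delta_0}t)$. They have mass $O(\sqrt{\delta_0})$. While the remaining mass is at least $\eps$, condition on what remains and choose a maximal set $I$ of positions on which some assignment has probability at least $\pi^{|I|}$. Remove the strings with that assignment as one \emph{piece}. Within the piece, every assignment to a set $J$ disjoint from $I$ has probability at most $\pi^{|J|}$. Also $(1+\eps)^{|I|}\le\exp(\sqrt{\delta_0}t)/\eps$, so $|I|\le\eps t$ when $\delta_0$ is small and $t$ is large.

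Condition on one piece of each string. If they agree at no position fixed in both, then each position agrees with probability at most $\pi$. Some agreement then occurs with probability at most $(1+\eps)/2$.

Otherwise one agreement is certain. At a position fixed in neither piece, the marginals $\mu,\mu'$ satisfy $\sum_a(\pi-\mu(a))(\pi-\mu'(a))\ge0$. So that position agrees with probability at least $(1-\eps^2)/(2t)$. Two such positions both agree with probability at most $\pi^2$. By inclusion--exclusion, a second agreement has probability at least $3/8-O(\eps)$.

In total, a unique agreement has probability at most $5/8+O(\eps+\sqrt{\delta_0})\le0.7$.
\end{proof}

Let $X$ and $Y$ be arrays of $L$ rows, each row in $[2t]^t$. A row is \emph{matched} if $X$ and $Y$ agree somewhere in it. Call $(X,Y)$ \emph{typical} if at least $0.75L$ rows have exactly one agreement. Put $\delta_1=\delta_0/100$ and $\zeta=10^{-4}$.

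\begin{lemma}\label{lem:rect}
For large $t$, in any product set of uniform measure at least $e^{-\delta_1tL}$, at most an $e^{-\zeta L}$ fraction of the $(X,Y)$ are typical.
\end{lemma}
\begin{proof}
Suppose not, and draw $(X,Y)$ uniformly from the typical part. Its relative entropy to the uniform distribution on the product set is at most $\zeta L$, so $I(X;Y)\le\zeta L$. Its deficiency is at most $(\delta_1t+\zeta)L$. Choose a uniform row and condition on the earlier rows of both arrays. By the chain rule, the two strings in the chosen row have expected mutual information at most $\zeta$ and expected joint deficiency at most $\delta_1t+\zeta$. Lemma~\ref{lem:row}, with the inequalities of Markov and Pinsker, bounds the probability of a unique agreement by
\[
0.7+\frac{\delta_1t+\zeta}{\delta_0t}+\sqrt{\zeta/2}<0.75 .
\]
This contradicts typicality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
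Let $\xi>0$ be a small absolute constant and let $t=\lfloor\xi^2/(c^2-1)^2\rfloor$. This is large when $c$ is close to $1$. We let $L\to\infty$.

The query is given by a uniform array $X$, and each of $N=\lfloor e^{\delta_1tL/(2A)}t^{-L}\rfloor$ colors by an independent uniform array $Y$. With orthonormal vectors $\mathbf e_{i,\ell,a}$, the query point and the points of color $Y$ are
\[
\frac1{\sqrt{Lt}}\sum_{i,\ell}\mathbf e_{i,\ell,X_{i\ell}}
\qquad\text{and}\qquad
\frac1{\sqrt L}\sum_i\mathbf e_{i,\ell_i,Y_{i\ell_i}}\quad\text{for all }(\ell_1,\dots,\ell_L)\in[t]^L .
\]
Thus $n=Nt^L$, and the dimension is $2t^2L=O(\log n)$. If a fraction $\theta$ of the rows is matched, the squared distance from the query to the color is $2-2\theta/\sqrt t$. Take $r^2=2-2/\sqrt t$. A color is within $r$ if all rows are matched. It is within $cr$ only if at least $(1-\xi)L$ rows are matched.

A row is matched with probability $p_1=1-(1-\frac1{2t})^t>1/3$. Set $k=\lfloor Np_1^L/2\rfloor$. With probability $1-o(1)$, there are $k$ colors within distance $r$. Also $n/k\le(3t)^L=n^{O(A\log t/t)}$, while $1-1/c^2=\Theta(1/\sqrt t)$. Hence $k\ge n^{1/c^2}$ for large $t$.

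Given that a row is matched, its agreement is unique with probability tending to $\frac{e^{-1/2}/2}{1-e^{-1/2}}>0.77$ as $t$ grows. Sum over the possible sets of unmatched rows and apply a Chernoff bound. The expected number of colors that are within $cr$ but not typical is at most
\[
N\,e^{O(\xi\log(1/\xi))L}\,p_1^{(1-\xi)L}\,e^{-\Omega(L)}=o(k),
\]
provided $\xi$ is small. So a correct scheme reads at least $0.9k$ typical colors in expectation.

Fix the randomness of the scheme. For each list and each color name, the event that the query reads that color in that list is a product set in $(X,Y)$. The sets of measure below $e^{-\delta_1tL}$ contribute at most $Nn^Ae^{-\delta_1tL}=o(k)$ entries in expectation. By Lemma~\ref{lem:rect}, each other set contributes $e^{\zeta L}$ times as many expected entries as typical ones, or more. The expected cost is therefore at least $ke^{\zeta L}/2$. Since $k\le e^{tL}$, this is at least $k^{1+\beta}$ for $\beta=\zeta/(2t)$ and large $L$.
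\end{proof}

\end{document}
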